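# Renormalization Fixed Points for Hamiltonians: Geometry of the Critical Torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the geometry of the invariant torus associated with a fixed point of the golden mean renormalization group. For fixed points with twist, we prove that the action scaling satisfies $\mu\le\vartheta^{-3}$, with equality only in the integrable case. In every other case the torus is a graph of class $C^r$ with $1<r<2$, is nowhere smoother, and carries a singular invariant measure. We give a formula for $r$, derive exact relations between $\mu$ and the critical exponents, and prove universality and rigidity. The fixed point of Arioli and Koch yields an analytic self-similar Hamiltonian with $1<r<1.9757$, whose critical measure has dimension strictly between $1.9756$ and $2$.

## 1. Introduction

This paper concerns invariant tori at the threshold of breakup, in Hamiltonian systems with two degrees of freedom. We restrict our attention to the golden mean $\vartheta=(1+\sqrt5)/2$.

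Let $\rho=-1/\vartheta$, so that $\rho^2=\rho+1$. The matrix $T=\left[\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right]$ has eigenvalues $\vartheta$ and $\rho$, with eigenvectors $\omega=(1/\vartheta,1)$ and $\Omega=(1,\rho)$. Abad, Koch and Wittwer [1] studied a renormalization of Hamiltonians $H(q,p)=\omega\cdot p+h(q,\Omega\cdot p)$. Up to an additive constant, its fixed point equation is
$$
H=\frac{\vartheta}{\mu}\,H\circ\mathcal U\circ T_\mu,\qquad T_\mu(q,p)=(Tq,\mu T^{-1}p),\tag{1.1}
$$
where $\mathcal U$ is canonical. They found a numerical solution with $\mu\approx0.23046$. Their data suggested that its critical torus is the graph of a differentiable function. Guided by observations on maps [2,3], they expected the degree of differentiability to drop below $2$ at certain points.

The existence questions have since been settled with computer assistance. Koch constructed a nontrivial Hamiltonian fixed point [4], and showed that Hamiltonians on its strong local stable manifold have a golden torus whose conjugacy to the linear flow is not differentiable [5]. Arioli and Koch constructed MacKay's critical fixed point for commuting maps [6]; see [7] for hyperbolicity. Stirnemann [8] and MacKay [9] showed how renormalization produces an invariant circle, and [8] gives a Hölder conjugacy that fails to be differentiable on a dense set.

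These results do not say whether the torus itself is differentiable, or whether its invariant measure is singular. To our knowledge, the evidence on both questions has been numerical [1,10,11]. General theory gives a Lipschitz graph with additional regularity almost everywhere [12], but irrational invariant graphs need not be differentiable [13]. We answer both questions for fixed points with twist. For singular measures and rigidity in other renormalization problems, see [14,15].

It is convenient to start with maps and construct the Hamiltonian afterwards. Let
$$
S(x,z)=(-x,z),\qquad \Lambda(x,z)=(\lambda x,\eta z),\qquad -1<\lambda,\eta<0,\qquad \mu=\lambda\eta .
$$
The constants $\lambda,\eta$ are called $\lambda_2,\lambda_3$ in [1]. Let $G=(G^x,G^z)$ be a real analytic diffeomorphism with $\det DG=1$, from a connected open neighborhood $U$ of the origin onto $S(U)$. We write composition as a product, and set $G_n=\Lambda^nG\Lambda^{-n}$. We call $G$ a *twist fixed point* if the following conditions hold.

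- **(F1)** $SGS=G^{-1}$, $G(0)\ne0$, and $\tau=\partial_zG^x>0$ on $U$.
- **(F2)** $G_1=G_{-1}G$ near the origin.
- **(F3)** The maps $\psi_1=\Lambda^2$, $\psi_2=\Lambda G\psi_1$ and $\psi_3=\Lambda^{-1}G\psi_2$ take $U$ into a compact subset of $U$. They are contractions for a metric that is locally Lipschitz equivalent to the Euclidean one.

The sign of $\tau$ is a convention, since it is reversed by $z\mapsto-z$. Condition (F2) is MacKay's fixed point equation for the pair $(G_{-1},G)$. Applied twice, it gives $G\psi_3=\Lambda^2G$ near the origin, and hence on $U$. Equivalently,
$$
G=G_{-2}\,G_{-3}\,G_{-2},\tag{1.2}
$$
where the $i$-th factor from the right evaluates $G$ at $\psi_i$.

Condition (F3) is the real form of the statement that (1.2) is analyticity improving. Indeed, holomorphic maps from a bounded domain into a compact subset contract its Carathéodory–Reiffen metric [16]. Because of the twist, one may use the arguments of a generating function as coordinates here.

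We use one computer-assisted result. By [6], MacKay's operator has a fixed point whose maps are real analytic, area-preserving, reversible and commuting, and satisfy a twist condition. It is constructed in an analyticity improving setting, so that it satisfies (F1)–(F3), and
$$
\lambda=-0.7067956\ldots,\qquad \eta=-0.3260633\ldots\tag{1.3}
$$
These properties, including the domain property, are quoted and not re-verified here. They enter only in Corollary 2.5.

The main idea is to compare three measures on the invariant curve: the invariant measure, length, and a measure that records where the twist is accumulated. Area preservation ties the third to the other two.

## 2. Results

Define $\kappa$ by $\mu=\vartheta^{-\kappa}$, and let $J=[0,1]$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. For $1<r<2$, class $C^r$ means that the derivative is locally Hölder with exponent $r-1$.

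**Theorem 2.1.** *Let $G$ be a twist fixed point. There are a homeomorphism $X$ of $\mathbb R$ and a $C^1$ function $\phi$ such that $\gamma=(X,\phi\circ X)$ satisfies*
$$
\Lambda\gamma(s)=\gamma(\rho s)\quad(s\in\mathbb R),\qquad G\gamma(s)=\gamma(s-1)\quad(s\text{ near }J).\tag{2.1}
$$
*The conjugacy $X$ determines the action scaling through*
$$
\sum_{j=1}^N\Big|X\big(\tfrac jN\big)-X\big(\tfrac{j-1}N\big)\Big|^{-2}\asymp N^{\kappa}.\tag{2.2}
$$
*Moreover $\kappa\ge3$, and $\kappa=3$ only if $G$ is a shear $(x,z)\mapsto(x+c+\tau z,z)$ with constant $c,\tau$.*

We call $G$ *nontrivial* if it is not a shear. For a word $w=i_1\cdots i_n$ in the letters $1,2,3$, let $\psi_w=\psi_{i_1}\cdots\psi_{i_n}$. If $n\ge1$, let $\alpha_w\ge\beta_w$ be the moduli of the eigenvalues of $D\psi_w$ at the fixed point of $\psi_w$, and define
$$
r_w=\frac{\ln\beta_w}{\ln\alpha_w},\qquad r=\inf_w r_w .
$$
The invariant measure $m$ is the image of Lebesgue measure under $X$.

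**Theorem 2.2.** *Let $G$ be nontrivial. Then $\phi$ is of class $C^r$, and on no interval is it of class $C^{r'}$ with $r'>r$. On every bounded interval, the optimal Hölder exponent of $X^{-1}$ is $(1+r)/\kappa$. The Hausdorff dimension $d$ of $m$ satisfies*
$$
0<r-1<\frac2{\kappa-1}<d<1.\tag{2.3}
$$
*In particular, $m$ is singular.*

**Theorem 2.3.** *For each nontrivial $G$ there is a real analytic Hamiltonian $H=\omega\cdot p+h(q,\Omega\cdot p)$, defined near an invariant $\omega$-torus, that satisfies (1.1). Here $\mathcal U$ is analytic, symplectic, and homotopic to the identity. The scaling $\mathcal U\circ T_\mu$ preserves the torus and has a fixed point on it with eigenvalues $\vartheta,\lambda,\eta,\mu/\vartheta$. The torus is the graph of a $C^r$ function of $q$, and no open part of it is of class $C^{r'}$ with $r'>r$. Its invariant measure has dimension $1+d$.*

To state universality, let $\Phi_0,\Phi_1$ be commuting $C^2$ diffeomorphisms of the plane, such as a deck translation and the lift of a cylinder map. Put $\Phi_{n+1}=\Phi_{n-1}\Phi_n$. We say that the pair is *attracted* to $G$ if there are $C^2$ diffeomorphisms $L_n$ of the plane such that, exponentially fast in the $C^2$ norm,
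$$
L_n^{-1}L_{n+1}\to\Lambda\ \text{ on compact sets},\qquad L_n^{-1}\Phi_nL_n\to G\ \text{ near }\gamma(J).
$$

**Theorem 2.4.** *A pair attracted to a nontrivial $G$ has an invariant curve $\tilde\gamma$ with $\Phi_n\tilde\gamma(s)=\tilde\gamma(s-\rho^n)$ for all $s\in\mathbb R$. As an immersed curve it is of class $C^r$, and no arc is of class $C^{r'}$ with $r'>r$. The map $\tilde\gamma\circ X^{-1}$ is a $C^{1+\varepsilon}$ immersion for some $\varepsilon>0$.*

Thus all attracted pairs share the exponents of Theorem 2.2, and the motions on their critical curves are $C^{1+\varepsilon}$ conjugate. For attracted maps, this proves the conjectures of Olvera and Petrov [11] that the regularities of the circle and of its linearizing conjugacy are universal, and that the conjugacy between two critical circles is smoother than the linearizing ones.

Inserting (1.3) gives $\kappa=3.0499\ldots$ and $2/(\kappa-1)=0.9756\ldots$, and hence the following.

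**Corollary 2.5.** *Theorems 2.2–2.4 apply to the fixed point of [6], with $1<r<1.9757$ and $0.9756<d<1$.*

In the proofs, $C,c>0$ and $\theta\in(0,1)$ are constants that may change from line to line. Unless indicated otherwise, they do not depend on the words considered.

### 2.1. The invariant curve

We begin with the construction by iterated function systems used in [8,9]. The affine maps
$$
\ell_1(s)=\rho^2s,\qquad \ell_2=\rho(\ell_1-1),\qquad \ell_3=\rho^{-1}(\ell_2-1)
$$
take $J$ onto $[0,\vartheta^{-2}]$, $[\vartheta^{-2},\vartheta^{-1}]$ and $[\vartheta^{-1},1]$. Their slopes are $\rho^{k_i}$, with $(k_1,k_2,k_3)=(2,3,2)$.

Let $e=G^{-1}(0)$. Then $\psi_1(0)=0$ and $\psi_3(e)=e$, and (F2) gives $\psi_2(0)=\psi_3(0)$. The involution $\iota=SG$ exchanges $0$ and $e$, and satisfies $\iota\psi_3=\psi_1\iota$ and $\iota\psi_2=\psi_2\iota$. Hence $\psi_1(e)=\psi_2(e)$ as well.

The three images of a path from $0$ to $e$ therefore join to form another such path. By (F3) and the contraction principle, there is a continuous path $\gamma$ from $0$ to $e$ with $\gamma\ell_i=\psi_i\gamma$ on $J$. Extend it to $\mathbb R$ by $\gamma(\rho s)=\Lambda\gamma(s)$.

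By the definitions of $\psi_i$ and $\ell_i$, the difference $G\gamma(s)-\gamma(s-1)$ vanishes on $\ell_1J\cup\ell_2J$. Its value at $\ell_3(s)$ is $\Lambda^2$ times its value at $s$. So it vanishes on $J$, and by scaling,
$$
G_n\gamma(s)=\gamma(s-\rho^n),\qquad s\in\rho^nJ.\tag{2.4}
$$
Condition (F2) gives $G=G_{-2}G_{-1}$ near $0$, and reversibility then gives $G=G_{-1}G_{-2}$ near $e$. Applying (2.4) to these factors extends the case $n=0$ slightly to the left of $0$ and to the right of $1$, respectively. Thus (2.4) holds on a neighborhood of $\rho^nJ$, which proves (2.1).

**Lemma 2.6.** *The curve $\gamma$ is injective, and its image is the graph of a locally Lipschitz function $\phi$ on $\mathbb R$.*

**Proof.** This is a version of Birkhoff's graph theorem that uses the twist only near the curve. Define a bijection $E$ of $I=[-1,1)$ by subtracting $1$ on $[0,1)$, $\rho$ on $[\rho,0)$, and $\rho^{-1}$ on $[-1,\rho)$. On $[0,1)$, the map $E^2$ is the rotation by $1/\vartheta$. So all forward orbits of $E$ are dense.

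By (2.4), the branches of $E$ are realized on the curve by $G_0,G_1,G_{-1}$. The map $G_n$ acts on a short chord $\gamma(s+\epsilon)-\gamma(s)$ by a matrix $M_n$, the average of $DG_n$ over the chord. For small $\epsilon>0$, this matrix has positive determinant and positive upper right entry.

Suppose that such a chord vanishes for one $s\in I$. By density of orbits it vanishes for all $s\in I$. Then $\gamma(\rho^{2j}\epsilon)=\gamma(0)$ for all $j\ge0$, so $\gamma$ has arbitrarily small periods on $I$ and is constant. This contradicts $G(0)\neq0$. Since any pair of parameters can be scaled toward $0$, the curve is injective.

Let $\Theta(s,s')$ be a continuous argument of $\gamma(s')-\gamma(s)$ on $\{s<s'\}$. Lift the action of $M_n$ on arguments to an increasing map $\hat M_n$ of $\mathbb R$, normalized by $|\hat M_n(\pi/2)|<\pi/2$. By continuity there are integers $j_n$ such that, for short chords,
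$$
\Theta(s-\rho^n,s'-\rho^n)=\hat M_n\Theta(s,s')+2\pi j_n .
$$
The scaling $(s,s')\mapsto(\rho s',\rho s)$ acts on chords by the positive diagonal matrix $-\Lambda$. Conjugation by this matrix preserves our normalization, so $j_{-1}=j_0=j_1$.

Now take the chord $(0,\epsilon)$ and let $\epsilon\to0$. By (F2), $\hat M_{-1}\hat M_0-\hat M_1$ converges uniformly to a constant in $2\pi\mathbb Z$. Evaluation at $\pi/2$ puts this constant in $(-2\pi,\pi)$, so it is zero. Hence $j_1=j_{-1}+j_0$, and all three integers vanish.

Fix a small $\epsilon$, write $\Theta(s)=\Theta(s,s+\epsilon)$, and let $b\in\pi/2+\pi\mathbb Z$. Since $\hat M_n(b)<b$, the inequality $\Theta(s)\le b$ implies $\Theta(Es)<b$. If $\Theta(s_0)=b$ for some $s_0\in I$, then $\Theta\le b$ on a dense orbit, and hence on $I$. As $E$ is onto, this gives $\Theta(s_0)<b$, a contradiction.

Thus no short chord is vertical, and by scaling no chord is. The first component $X$ of $\gamma$ is strictly monotone, and it is onto because $X(\rho s)=\lambda X(s)$.

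Finally, the maps $G_n$ preserve order on the graph. If $M=M_n$ takes a short chord of slope $\zeta$ to one of slope $\zeta'$, then $M_{11}+M_{12}\zeta>0$ and $M_{22}-M_{12}\zeta'>0$. So $\zeta\ge-C$ and $\zeta'\le C$. Every short chord based in $I$ is both a source and an image, so its slope is bounded. Scaling completes the proof. ∎

Conjugating by a multiple of the identity, we may assume that $X(1)=1$, so that $X(J)=J$. In the coordinate $x$, the maps $G$ and $\psi_i$ induce bi-Lipschitz maps $g$ and $f_i=X\ell_iX^{-1}$ near $J$. The map $g$ is increasing, and
$$
f_1(x)=\lambda^2x,\qquad f_2=\lambda gf_1,\qquad f_3=\lambda^{-1}gf_2,\qquad gf_3=\lambda^2g.\tag{2.5}
$$
For $w=i_1\cdots i_n$, define $f_w$ and $\ell_w$ by composition, and put
$$
k(w)=k_{i_1}+\dots+k_{i_n},\qquad J_w=f_w(J),\qquad a_w=|J_w|,\qquad p_w=m(J_w)=\vartheta^{-k(w)}.
$$

### 2.2. A sum rule for the twist

Let $Y$ be the set of points in $(0,1)$ where $\phi$ is differentiable. It has full measure, and $f_i(Y)\subset Y$. On $Y$, the function $Q(x)=\tau(x,\phi(x))/g'(x)$ satisfies $Q\asymp1$.

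**Lemma 2.7.** *For $x\in Y$,*
$$
Q(x)=\sum_{i=1}^3\frac{\mu^{k_i}}{f_i'(x)^2}\,Q(f_ix).\tag{2.6}
$$

**Proof.** If $\det M=1$ and $\det(v,v')=1$, then
$$
\frac{M_{12}}{v^x(Mv)^x}=\frac{(Mv')^x}{(Mv)^x}-\frac{v'^x}{v^x}.
$$
This is the classical reduction of order formula. It shows that the left side is additive along products of matrices. Apply it to the derivative of (1.2), with $v=(1,\phi'(x))$. The full product contributes $Q(x)$.

The $i$-th factor has upper right entry $(\eta/\lambda)^{k_i}\tau\circ\psi_i$. The vectors entering and leaving it have first components $\lambda^{-k_i}f_i'(x)$ and $\lambda^{-k_i}f_i'(x)g'(f_ix)$. Its contribution is therefore the $i$-th term in (2.6). ∎

After division by $Q(x)$, the three terms in (2.6) are bounded below and add up to $1$. So each is at most $\theta<1$. Multiplying along a word of length $n$, and using (F3), we get
$$
\frac{\mu^{k(w)}}{f_w'(x)^2}\le\theta^n\frac{Q(x)}{Q(f_wx)}\le C\theta^n,\qquad c^n\le|f_w'(x)|\le C\theta^n.\tag{2.7}
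$$
The words $11\cdots1$ show that $|\eta|<|\lambda|$.

Next we compare slopes. For $x,y\in Y$, let
$$
\Delta_w(x,y)=\mu^{-k(w)}f_w'(x)f_w'(y)\big[\phi'(f_wy)-\phi'(f_wx)\big].
$$
The matrix $D\psi_i$ has determinant $\mu^{k_i}$, is Lipschitz along the graph, and maps $(1,\phi'(x))$ to $f_i'(x)(1,\phi'(f_ix))$. Taking the determinant of two such image vectors gives $\Delta_i=\Delta_\emptyset+O(|x-y|)$. Iteration yields
$$
|\Delta_w-\Delta_\emptyset|\le C\sum_v\mu^{-k(v)}\,|f_v'(x)f_v'(y)|\,|f_vx-f_vy|,\tag{2.8}
$$
where $v$ ranges over the proper suffixes of $w$, including the empty word.

By (2.7) and (2.8), the oscillation of $\phi'$ on $f_w(Y)$ is at most $C(n+1)\theta^n$. This set has full measure in $J_w$, so the same bound holds for the slopes of all chords over $J_w$. Hence $\phi$ has one-sided derivatives, and these are continuous except for possible jumps at the endpoints of the intervals $J_w$.

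There are no such jumps. The relation $\phi(\lambda x)=\eta\phi(x)$, with $|\eta|<|\lambda|$, gives $\phi'(0)=0$ from both sides. The local diffeomorphisms $G^{-1}$ and $\psi_w$ preserve the graph, and they carry the origin to every endpoint. So $\phi$ is $C^1$ on $J$, and by scaling on $\mathbb R$. By continuity, (2.6)–(2.8) hold on all of $J$.

The oscillation of $\ln|f_i'|$ on $J_w$ also decays exponentially in the length of $w$. Summing these oscillations gives bounded distortion:
$$
|f_w'(x)|\asymp a_w,\qquad a_{vw}\asymp a_va_w .\tag{2.9}
$$
Iterating (2.6), we obtain the last of the three relations
$$
\sum_wp_w=1,\qquad\sum_wa_w=1,\qquad\sum_wp_w^{\kappa}a_w^{-2}\asymp1,\tag{2.10}
$$
where the sums range over all words of length $n$.

By (2.9), refining $J_w$ by any fixed number of letters changes its contribution to the last sum only by a uniformly bounded factor. So (2.10) holds for every finite tiling of $J$ by intervals $J_w$. A tiling with $p_w\asymp1/N$ gives $\sum a_w^{-2}\asymp N^\kappa$. We can choose it so that each interval $[\frac{j-1}N,\frac jN]$ contains some $\ell_wJ$, or so that each $\ell_wJ$ contains one of these intervals. The two choices give the two bounds in (2.2).

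### 2.3. Trivial and critical scaling

Let $\sigma$ be the shift on $\{1,2,3\}^{\mathbb N}$, and let $x(\mathbf i)$ be the point common to all $J_{i_1\cdots i_n}$. The potentials
$$
A(\mathbf i)=\ln|f_{i_1}'(x(\sigma\mathbf i))|,\qquad B(\mathbf i)=\ln p_{i_1}
$$
are Hölder continuous. In terms of the topological pressure $P$, (2.10) implies
$$
P(B)=P(A)=P(\kappa B-2A)=0.\tag{2.11}
$$
We use two standard facts [17, Ch. 1]. A Hölder potential has a unique equilibrium state. Two such potentials with zero pressure have the same equilibrium state only if their difference is a coboundary $u-u\circ\sigma$, with $u$ continuous.

**Case 1: $A-B=u-u\circ\sigma$.** Then $P((\kappa-2)B)=0$, so $\kappa=3$. Evaluation at $111\cdots$ gives $\lambda=\rho$, and thus $\eta=-\rho^2$. Writing $\mathbf i$ for the address of $x$, we have
$$
a_w/p_w=\int_Je^{u(w\mathbf i)-u(\mathbf i)}\,dx .
$$
Prefix $w$ by $j$ letters $1$. The left side does not change, since $\lambda=\rho$. As $j\to\infty$, the right side tends to a limit independent of $w$. Hence $a_w=p_w$ for all $w$, so $X$ is the identity and $g(x)=x-1$.

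By the twist condition and the implicit function theorem, $\phi$ is analytic near $J$. Since $\phi(\rho x)=-\rho^2\phi(x)$, it vanishes. Equation (2.6) now reads $Q=\sum p_i\,Q\circ\ell_i$. Its iterates are Riemann sums, so $Q$ is a constant $\tau_0$.

Let $G^\circ(x,z)=(x-1+\tau_0z,z)$. This map also satisfies (1.2), and $G-G^\circ=O(z^2)$ for $x\in J$. Suppose that for some $j\ge2$,
$$
G-G^\circ=z^j\big(b_1(x),b_2(x)\big)+O(z^{j+1}).
$$
Area preservation, at order $z^{j-1}$, gives $b_2=0$. Equation (1.2), at order $z^j$, then gives $b_1=\sum_i(\eta^j/\lambda)^{k_i}\,b_1\circ\ell_i$. The moduli of these coefficients add up to $\sum p_i^{2j-1}<1$, so $b_1=0$. By induction and analyticity, $G=G^\circ$.

**Case 2: $A-B$ is not a coboundary.** Then neither is $(\kappa-1)B-2A$. Otherwise $P(\frac{\kappa-1}2B)=P(A)=0$, which forces $\kappa=3$ and puts us in Case 1.

The equilibrium state of $B$ is the Bernoulli measure with weights $p_i$, which we identify with $m|_J$. Let $\chi_A=-\int A\,dm$ and $\chi_B=-\int B\,dm$. The entropy of $m$ is $\chi_B$. Since $m$ is not an equilibrium state for either of the other potentials in (2.11), the variational principle gives
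$$
\chi_B-\chi_A<0,\qquad \chi_B-\kappa\chi_B+2\chi_A<0 .
$$
Therefore $\kappa>3$, which completes the proof of Theorem 2.1. We also obtain
$$
\frac2{\kappa-1}<\frac{\chi_B}{\chi_A}<1.\tag{2.12}
$$

### 2.4. Proof of Theorem 2.2

We are in Case 2. At the fixed point of $\psi_w$, the eigenvalues are $f_w'$ and $\mu^{k(w)}/f_w'$. By (2.7), the first has the larger modulus, and $\beta_w/\alpha_w\le\theta^n$ while $\alpha_w\ge c^n$. Hence $r>1$. Furthermore,
$$
\alpha_w\asymp a_w,\qquad p_w^\kappa=\mu^{k(w)}=\alpha_w^{1+r_w}\le Ca_w^{1+r}.\tag{2.13}
$$

Let $m'$ be the equilibrium state of $\kappa B-2A$. It is not the equilibrium state of $B$, so (2.11) implies $\int[(\kappa-1)B-2A]\,dm'>0$. Thus $p_w^{\kappa-1}a_w^{-2}$ is unbounded, and some word satisfies $p_w^{\kappa-1}>\alpha_w^2$. For this word, (2.13) gives $1+r_w<2\kappa/(\kappa-1)$. So $r-1<2/(\kappa-1)$, and in particular $r<2$.

We need a covering property. Given an interval of length $\delta$ in $J$, subdivide each $J_w$ as long as all three of its pieces have length at least $\delta$. By (2.9), the resulting tiles have lengths between $\delta$ and $C\delta$. The given interval is thus covered by at most two adjacent tiles of length $\asymp\delta$.

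Along the intervals containing an $m$-typical point, $\ln p_w/\ln a_w$ tends to $\chi_B/\chi_A$, by the ergodic theorem. The covering property and Billingsley's lemma [18] give $d=\chi_B/\chi_A$. Together with (2.12), this proves (2.3).

The covering property and (2.13) also show that $X^{-1}$ is Hölder with exponent $(1+r)/\kappa$. The intervals $J_{vww\cdots w}$, with $r_w$ close to $r$, exclude any larger exponent on $J_v$. Scaling extends both statements beyond $J$.

For the regularity of $\phi$, combine (2.8), (2.9) and (2.13):
$$
\operatorname*{osc}_{J_w}\phi'\le C\sum_{w=w'v}\frac{\mu^{k(w')}}{a_{w'}^2}\,a_v\le Ca_w^{r-1}\sum_va_v^{2-r}\le Ca_w^{r-1}.
$$
The last sum is bounded by a geometric series, because $r<2$. By the covering property, $\phi$ is of class $C^r$.

To prove optimality, we first show that $\phi'$ is not Lipschitz on $J$. If it were, then $N=g''/g'$ would be bounded. By (2.5), for each $n$ and almost everywhere,
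$$
N=\sum_w(N\circ f_w)\,f_w',
$$
with the sum over words of length $n$. The $L^1$ norms of the terms add up to exactly the $L^1$ norm of $N$. So there is no cancellation: at almost every $x$, each nonzero term has the sign of $N(x)$.

Suppose that $N\ne0$ in $L^1$. By the Lebesgue density theorem and (2.9), there are words for which $N\circ f_w$ has one strict sign outside a set of arbitrarily small measure. Therefore $N$ has one strict sign almost everywhere. But then the term $w=2$ has the opposite sign, since $f_2'<0$.

Hence $N=0$, and (2.5) gives $g'=1$ and $f_i'=\lambda^{k_i}$. From $\sum a_i=1$ we get $\lambda=\rho$, and thus $A=B$. This is excluded in Case 2.

Now let $r<r'<2$, and choose $w$ with $r_w<r'$. For the $j$-fold repetition $w^j$, the right side of (2.8) is at most
$$
C|x-y|\sum_v\mu^{-k(v)}a_v^3\le C_w|x-y|,
$$
uniformly in $j$, because $\mu^{-k(w)}\alpha_w^3=\alpha_w^{2-r_w}<1$. Choose $x,y$ with
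$$
|\phi'(y)-\phi'(x)|>2C_w|x-y|.\tag{2.14}
$$
Then $\Delta_{w^j}(x,y)$ stays away from zero. So the slopes at $f_w^jx$ and $f_w^jy$ differ by at least a constant times $\alpha_w^{(r_w-1)j}$, while these points are at distance $O(\alpha_w^j)$. Thus $\phi$ is not $C^{r'}$ on $J$. Every arc of the graph contains the image of $\gamma(J)$ under some analytic diffeomorphism $\Lambda^n\psi_v$, so no arc is $C^{r'}$. ∎

### 2.5. Proof of Theorem 2.3

We use a suspension. Let $\mathcal C=\gamma(\mathbb R)$. For some $a>0$, the map $G$ is defined near $\gamma([-a,1+a])$ and acts there as $s\mapsto s-1$. The right side of (1.2) then has the same properties near $\gamma([-\vartheta^2a,1+\vartheta^2a])$. Repeating this step continues $G$ analytically along all of $\mathcal C$.

The identities $G=G_{-2}G_{-1}=G_{-1}G_{-2}$ persist under continuation. We thus obtain an action $\nu\mapsto G^\nu$ of the additive group $\mathbb Z[\rho]$ by area-preserving germs along $\mathcal C$, with
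$$
G^{\rho^n}=G_n,\qquad G^\nu\gamma(s)=\gamma(s-\nu),\qquad \Lambda G^\nu=G^{\rho\nu}\Lambda.\tag{2.15}
$$

Let $\bar\nu$ be the algebraic conjugate of $\nu$, so that $\bar\rho=\vartheta$. Consider the maps $(u,t)\mapsto(G^\nu u,t-\bar\nu)$ near $\mathcal C\times\mathbb R$. In the parameters $(s,t)$, they are the translations by the lattice $\mathcal L=\{(\nu,\bar\nu)\}$. They glue a thin neighborhood of a fundamental domain into an analytic three-manifold $\mathcal M$, containing the two-sided $C^r$ torus $\mathcal T=(\mathcal C\times\mathbb R)/\mathcal L$. The forms $\varpi=dz\wedge dx$ and $dt$, and the vector field $\partial_t$, descend to $\mathcal M$.

Add an energy coordinate $\mathcal E$, and equip $\mathcal M\times\mathbb R$ with the symplectic form $\varpi+d\mathcal E\wedge dt$. The Hamiltonian $\mathcal E$ generates $\partial_t$. By (2.15), the map
$$
\mathcal S(u,t,\mathcal E)=(\Lambda u,\ \vartheta t,\ \mu\mathcal E/\vartheta)\tag{2.16}
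$$
is well defined near $\mathcal T\times\{0\}$. It multiplies the symplectic form by $\mu$.

It remains to find analytic canonical coordinates. By analytic approximation [19], choose an analytic vector field $V$ transversal to $\mathcal T$ with $dt(V)=0$, and an analytic torus $\mathcal T'$ that is $C^1$-close to $\mathcal T$. The flow of $V$ provides a tubular neighborhood in which $\mathcal T$ is a graph over $\mathcal T'$. We use it to transfer the parameter $s$ to $\mathcal T'$.

Let $W$ be a nonvanishing analytic vector field on $\mathcal T'$, with $dt(W)=0$, along which $s$ increases. On the universal cover, choose an analytic function $\xi_0$ with the same periods as $s$, and define
$$
\xi=\frac1b\int_0^b\xi_0\circ e^{yW}dy,\qquad\text{so that}\qquad W\xi=\frac{\xi_0\circ e^{bW}-\xi_0}{b}.
$$
The difference $\xi_0-s$ is bounded, and $s\circ e^W-s\ge c$ by compactness. So $W\xi>0$ for large $b$. The map $(\xi,t):\mathcal T'\to\mathbb R^2/\mathcal L$ is then a local diffeomorphism that induces an isomorphism of fundamental groups. Hence it is a diffeomorphism. Extend $\xi$ to be constant along $V$.

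The form $\varpi$ vanishes on $\mathcal T$, since $\mathcal T$ is tangent to its kernel $\partial_t$. So its restriction to $\mathcal T'$ has zero integral, and thus an analytic primitive. Integration along $V$ extends this to a primitive of $\varpi$ that annihilates $V$:
$$
\varpi=d(p_\xi\,d\xi-h_0\,dt).
$$
As $\varpi$ is nondegenerate on the surfaces $t=\text{const}$, we have $Vp_\xi\ne0$. So $(\xi,t,p_\xi)$ are coordinates near $\mathcal T$. With $p_t=\mathcal E-h_0$, the symplectic form is canonical, and $\mathcal E=p_t+h_0(\xi,t,p_\xi)$.

Finally, write $2\pi(1,0)=c_1\omega+c_2\Omega$, and define $q,p$ by
$$
q=c_1t\,\omega+c_2\xi\,\Omega,\qquad p_t=c_1\,\omega\cdot p,\qquad p_\xi=c_2\,\Omega\cdot p .
$$
This change is canonical. It takes $(\rho^n,\vartheta^n)$ to $2\pi T^n(1,0)$, and thus $\mathcal L$ onto $2\pi\mathbb Z^2$. The Hamiltonian $H=\mathcal E/c_1$ has the required form, and its flow on $\mathcal T\times\{0\}$ has frequency vector $\omega$.

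Since $\mathcal S$ acts on homology by $T$, the map $\mathcal U=\mathcal S\circ T_\mu^{-1}$ is symplectic and homotopic to the identity. Equation (1.1) and the eigenvalues follow from (2.16). Locally, in analytic coordinates, the torus is $\mathcal C\times\mathbb R$ and its invariant measure is $m\times dt$. The remaining claims follow from Theorem 2.2. ∎

### 2.6. Proof of Theorem 2.4

Define
$$
\psi_{n,1}=L_n^{-1}L_{n+2},\qquad\psi_{n,2}=L_n^{-1}\Phi_{n+1}L_{n+3},\qquad\psi_{n,3}=L_n^{-1}\Phi_{n+1}L_{n+2}.
$$
These maps converge exponentially to $\psi_1,\psi_2,\psi_3$, in $C^2$ near $\gamma(J)$. For the third map, use $\Phi_{n+1}=\Phi_{n-1}\Phi_n$.

We let all maps act on line elements, that is, on points together with a direction. At the tangent line elements of $\gamma(J)$, the derivative of the action of $\psi_w$ is block triangular, with diagonal blocks $D\psi_w$ and $\mu^{k(w)}/(f_w')^2$. Both decay exponentially, by (F3) and (2.7). So in an adapted Finsler metric, the $\psi_i$ contract a neighborhood of these line elements into itself. The same holds for the $\psi_{n,i}$ when $n$ is large.

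Since $|\eta|<|\lambda|$, the map $\Lambda$ contracts toward the horizontal line element at the origin. Hence there are line elements $o_n$, converging to it exponentially, with $L_n^{-1}L_{n+1}o_{n+1}=o_n$. Put $o=L_no_n$, which is independent of $n$, and $e_n=L_n^{-1}\Phi_n^{-1}o$. Commutativity gives
$$
\psi_{n,1}o_{n+2}=o_n,\quad\psi_{n,1}e_{n+2}=\psi_{n,2}e_{n+3},\quad\psi_{n,2}o_{n+3}=\psi_{n,3}o_{n+2},\quad\psi_{n,3}e_{n+2}=e_n .
$$

The contraction principle now yields paths $\gamma_n$ of line elements from $o_n$ to $e_n$, for all large $n$, with $\gamma_n\ell_i=\psi_{n,i}\gamma_{n+k_i}$. They converge exponentially to the tangent lift of $\gamma$. We may start the iteration with tangent lifts of $C^1$ graphs, traversed from left to right. This class is preserved, and the arc over $\ell_wJ$ keeps a horizontal extent bounded away from zero. So the limit $\gamma_n$ is the tangent lift of a $C^1$ graph $\phi_n$, and its first component $X_n$ is strictly increasing.

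Passing to base points, set $\tilde\gamma(\rho^ns)=L_n\gamma_n(s)$ for $s\in J$. The relation for $i=1$ makes this consistent. The other two relations give $\Phi_n\tilde\gamma(s)=\tilde\gamma(s-\rho^n)$ on $\rho^n(\ell_1J\cup\ell_2J)$, and they reduce this identity on $\rho^n\ell_3J$ to the one with index $n+2$. By induction and continuity, it holds on $\rho^nJ$.

Any two points of $I$ that differ by an element of $\mathbb Z[\rho]$ lie on one orbit of $E$. So $\tilde\gamma$ extends consistently to a curve on $\mathbb R$ with the stated invariance.

Let $R_n=X_nX^{-1}$, and let $f_{n,w}$ be the maps induced on the graphs, so that $R_nf_w=f_{n,w}R_{n+k(w)}$. The errors along a word are summable, and therefore, uniformly in $w$,
$$
f_{n,w}'(R_{n+k(w)}x)=f_w'(x)\,\big(1+O(\theta^n)\big).\tag{2.17}
$$
Likewise, the Jacobians of the compositions are $\mu^{k(w)}(1+O(\theta^n))$.

Thus (2.8) holds for the $\phi_n$, with these Jacobians in place of $\mu^{k(w)}$ and with uniform constants. As in Section 2.4, the $\phi_n$ are uniformly $C^r$. The strict inequality (2.14) persists for large $n$, so $\phi_n$ is not $C^{r'}$. Since $\mathbb Z[\rho]$ is dense, the images of any arc of $\tilde\gamma$ under the group generated by $\Phi_0,\Phi_1$ cover the curve. So the curve is $C^r$, and no arc is $C^{r'}$.

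It remains to prove rigidity. The functions $\ln|f_w'|$ and $\ln|f_{n,w}'|$ are uniformly Hölder, and $R_n$ tends to the identity exponentially. Integrating (2.17) gives $|R_n(J_w)|=a_w(1+O(\theta^n))$. So $R_n$ is bi-Lipschitz, with $R_n'=1+O(\theta^n)$ almost everywhere. By the chain rule,
$$
\ln R_n'(f_wx)=\ln\frac{f_{n,w}'(R_{n+k(w)}x)}{f_w'(x)}+O\big(\theta^{\,n+k(w)}\big).
$$
Let $x$ range over $J_v$, with $v$ as long as $w$. We see that the essential oscillation of $R_n'$ on $J_{wv}$ is exponentially small in the length of the word, and thus at most $Ca_{wv}^{\varepsilon}$.

In particular, $\tilde\gamma X^{-1}$ has nonzero one-sided derivatives at $0$, both tangent to $o$. Their ratio is unchanged when we apply $L_n^{-1}$ and rescale $x$ by $\lambda^n$, with $n$ even. In these coordinates both derivatives tend to $(1,0)$, so the ratio is $1$.

By invariance and (2.15), there is then no jump at any point of $X(\mathbb Z[\rho])$. This set contains all endpoints of the intervals $J_w$. The covering property shows that $R_n$ is $C^{1+\varepsilon}$, and invariance extends the conclusion to the whole curve. ∎

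## 3. Conclusion

For twist fixed points, the action scaling alone distinguishes integrable from critical behavior. Either $\mu=\vartheta^{-3}$ and the map is a shear, or $\mu<\vartheta^{-3}$ and the torus is a $C^1$ graph, nowhere $C^2$, with a singular invariant measure. This establishes the geometric picture proposed in [1] for the Hamiltonian of Theorem 2.3, and for all maps attracted to the critical fixed point.

Some questions remain open. We have not shown that this Hamiltonian is canonically equivalent to the normal form computed in [1] or constructed in [4], and we add nothing about the expanding eigenvalue $\delta_2$. The two local exponents discussed in [1], $3.229\ldots$ and $1.790\ldots$, correspond to the one-letter words $1$ and $2$. We do not know whether the second realizes the infimum $r$. If it does, then Theorem 2.2 gives a Hölder exponent of about $0.915$ for the inverse conjugacy.
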